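# A short proof of Lipschitz and Hölder regularity for the mixed local and nonlocal p-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the two main regularity theorems of Garain and Lindgren for $-\Delta_pu+A(-\Delta_p)^su=f$. It rests on one observation: if $u(x+2h)-u(x)\le M$, then the set where $u(x+h)-u(x)>M/2$ is disjoint from its translate by $h$. An energy estimate on this thin set shows that halving the step almost halves the modulus of continuity. No regularity theorem is used, not even for $p$-harmonic functions. The proof also reaches the Lipschitz endpoint and removes the restriction $\delta<sp/(p-1)$ on the Hölder exponent.

## 1. Introduction

Throughout,
$$N\ge1,\qquad 2\le p<\infty,\qquad 0<s<1,\qquad 0\le A\le 1,\qquad 1\le q\le\infty,\qquad q>N/p .$$
Put $J(\xi)=|\xi|^{p-2}\xi$. Let $\Omega\subset\mathbb R^N$ be open and $f\in L^q_{\rm loc}(\Omega)$. A *weak solution* of
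$$-\Delta_pu+A(-\Delta_p)^su=f\quad\text{in }\Omega\tag{1}$$
is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ with $\int_{\mathbb R^N}|u|^{p-1}(1+|y|)^{-N-sp}dy<\infty$ such that
$$\int J(\nabla u)\cdot\nabla\zeta\,dx+A\iint\frac{J(u(x)-u(y))\,(\zeta(x)-\zeta(y))}{|x-y|^{N+sp}}\,dx\,dy=\int f\zeta\,dx$$
for all $\zeta\in W^{1,p}(\mathbb R^N)$ with compact support in $\Omega$. Set
$$\operatorname{Tail}(u;x_0,R)=\Big(R^{sp}\int_{\mathbb R^N\setminus B_R(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{N+sp}}\,dy\Big)^{\frac1{p-1}} .$$

**Theorem.** *Let $u$ be a weak solution of (1), and let*
$$0<\delta\le1,\qquad \delta<\frac{p-N/q}{p-1}.$$
*Then $u\in C^{0,\delta}_{\rm loc}(\Omega)$. For every ball $B_R(x_0)\Subset\Omega$ with $R\le1$,*
$$[u]_{C^{0,\delta}(B_{R/2}(x_0))}\le\frac{C}{R^\delta}\Big(\|u\|_{L^\infty(B_R(x_0))}+\operatorname{Tail}(u;x_0,R)+\big(R^{p-N/q}\|f\|_{L^q(B_R(x_0))}\big)^{\frac1{p-1}}\Big),\tag{2}$$
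*where $C=C(N,p,s,q,\delta)$. In particular, $u$ is locally Lipschitz if $f=0$ or $q>N$.*

### Previous results

Garain and Kinnunen [GK] proved local boundedness and Hölder continuity with some small exponent for $f=0$.

The main results of Garain and Lindgren [GL] are estimate (2) in two cases:

- $f=0$ and $\delta<1$ (their Theorem 1.3);
- $\delta<\min\{\frac{p-N/q}{p-1},\frac{sp}{p-1},1\}$, on the ball $B_{R/8}(x_0)$ (their Theorem 1.4).

The Theorem contains both; for the first, take $q=\infty$. For $f=0$, their proof is a Moser-type iteration on second differences in Besov spaces, with nonlocal estimates taken from [BLS]. For $f\ne0$ it further needs an existence theorem, a second Moser iteration, and an approximation scheme that controls the tails at every scale.

De Filippis and Mingione [DM] treat a wider class of operators. For (1), assuming $u\in W^{s,p}(\mathbb R^N)$, they prove almost Lipschitz regularity when $q=N$ and $C^{1,\alpha}$ regularity when $q>N$. They compare $u$ with $p$-harmonic functions, invoke the gradient regularity theory for those functions, and iterate coupled excess and tail quantities. Biswas and Prasad [BP] obtain gradient potential estimates along the same route. For $p=2$, Antonini and Baroni [AB] use perturbation to obtain sharp exponents for tail-space solutions, even for systems. Biswas and Topp [BT] use viscosity methods for related equations in which the nonlocal term dominates.

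### What is new

The contribution is the proof. One lemma (Lemma 2) and a convergent product give both theorems of [GL] at once, in the stronger form above. The proof needs no auxiliary Dirichlet problem, no Besov or fractional embedding, and no decay estimate for tails. Unlike the perturbative proofs, it does not assume the case $A=0$: the Lipschitz estimate for $p$-harmonic functions is proved along with the rest. We do not address continuity of the gradient.

The ingredients are classical. Comparing a solution with its translates goes back to the Hilbert–Haar theory and is also the starting point of [BLS, GL]. The truncation method is due to De Giorgi and Stampacchia (see [LU]). Lemmas 1 and 3 are variants of standard estimates [DKP, GK]. The use of thinness is in the spirit of the maximum principle in narrow domains [BN]. What I have not found elsewhere is the use of the bound at step $2h$ to make the level sets at step $h$ thin, and the resulting halving lemma.

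## 2. Preliminaries

Constants $c,C>0$ depend only on $N,p,s,q,\delta$. Let $q'$ be the conjugate exponent of $q$, and put
$$\sigma=\frac N{pq}\in[0,1),\qquad \kappa=p(1-\sigma)-\delta(p-1)>0,\qquad \varepsilon=\tfrac12\min\{\kappa,1-\sigma\}.$$
We write $v_h(x)=v(x+h)$ and $Dv=v(x)-v(y)$.

We use the elementary inequality
$$(J(\xi)-J(\xi'))\cdot(\xi-\xi')\ge2^{2-p}|\xi-\xi'|^p\tag{3}$$
and the following textbook facts, for compactly supported $W\in W^{1,p}(\mathbb R^N)$ and $m\in\{1,p\}$:
$$\|W_h-W\|_m\le|h|\,\|\nabla W\|_m,\tag{4}$$
$$\|W\|_m\le C\,|\{W\neq0\}|^{1/N}\|\nabla W\|_m,\tag{5}$$
$$\|W\|_{pq'}\le C\,\|W\|_p^{1-\sigma}\|\nabla W\|_p^{\sigma}.\tag{6}$$
Here (5) follows from the Sobolev and Hölder inequalities, and (6) is the Gagliardo–Nirenberg inequality.

**Scaling.** The function $u(x_0+Rx)/\lambda$ solves (1) with coefficient $AR^{p-sp}\le1$ and right-hand side $\lambda^{1-p}R^pf(x_0+Rx)$. We therefore work with a solution $u\in W^{1,p}(B_1)$ in $B_1$ such that
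$$\frac1{|B_1|}\int_{B_1}|u|^p\le1,\qquad \operatorname{Tail}(u;0,1)\le1,\qquad\|f\|_{L^q(B_1)}\le1.\tag{7}$$

**Removing long jumps.** Let $0<\rho\le1/16$. Powers of $\rho$ will be harmless, so we write
$$a\lesssim b\qquad\text{for}\qquad a\le C\rho^{-C}b .$$
Define $K(z)=A|z|^{-N-sp}\mathbf 1_{\{|z|<\rho\}}$ and
$$\mathcal E(v,\zeta)=\int J(\nabla v)\cdot\nabla\zeta\,dx+\iint J(Dv)\,D\zeta\;K(x-y)\,dx\,dy .$$
For test functions vanishing outside $B_{3/4}$, the equation reads
$$\mathcal E(u,\zeta)=\int(f+g)\zeta,\qquad g(x)=2A\int_{|x-y|\ge\rho}\frac{J(u(y)-u(x))}{|x-y|^{N+sp}}\,dy.\tag{8}$$
If $x\in B_{3/4}$ and $|x-y|\ge\rho$, then $1+|y|\le3|x-y|/\rho$. So (7) gives, in $B_{3/4}$,
$$|g|\lesssim1+|u|^{p-1},\qquad\text{and}\qquad g\lesssim1\ \text{ where }u\ge0.\tag{9}$$

**Energy density.** Define $G_v\ge0$ by
$$G_v(x)^p=|\nabla v(x)|^p+\int|v(x)-v(y)|^pK(x-y)\,dy .$$
Since $s<1$, we have $\int|z|^pK(z)\,dz\le C$. Together with (4), this gives
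$$\|G_W\|_p\le C\|\nabla W\|_p,\qquad G_v(x)\le C\operatorname{Lip}(v;B_\rho(x)).\tag{10}$$
Likewise $\iint_{B\times B}|Dv|^pK\le C\int_B|\nabla v|^p$ for every ball $B$, so the integrals below converge absolutely.

**Lemma 1 (Caccioppoli inequality).** *Let $v,\bar v\in W^{1,p}(B_{r+\rho})$ and $w=v-\bar v$. Let $0\le\Phi\in W^{1,p}(\mathbb R^N)$ be bounded and vanish outside $B_r$. Assume that $w$ is bounded or $\Phi$ is Lipschitz. Then*
$$\int\Phi^pG_v^p\le2\,\mathcal E(v,w\Phi^p)+C\int\Phi^pG_{\bar v}^p+C\int|w|^pG_\Phi^p .$$

*Proof.* By the product rule,
$$J(\nabla v)\cdot\nabla(w\Phi^p)\ge(\Phi|\nabla v|)^p-(\Phi|\nabla v|)^{p-1}\big(\Phi|\nabla\bar v|+p|w||\nabla\Phi|\big).$$
Put $\Phi_*=\max\{\Phi(x),\Phi(y)\}$. If $\Phi(x)\ge\Phi(y)$, then $D(w\Phi^p)=\Phi_*^pDw+w(y)D(\Phi^p)$. Hence, by symmetry, for all pairs $x,y$,
$$J(Dv)\,D(w\Phi^p)\ge(\Phi_*|Dv|)^p-(\Phi_*|Dv|)^{p-1}\big(\Phi_*|D\bar v|+p(|w(x)|+|w(y)|)|D\Phi|\big).$$
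Apply $a^p-a^{p-1}b\ge\frac12a^p-Cb^p$ to both right-hand sides. Then integrate, using $\Phi(x)^p\le\Phi_*^p\le\Phi(x)^p+\Phi(y)^p$. ∎

## 3. The halving lemma

Define
$$\omega(t,r)=\sup\{|u(x)-u(y)|:\ x,y\in B_r\text{ are Lebesgue points of }u,\ |x-y|\le t\}.$$

**Lemma 2.** *Assume (7) and $|u|\le1$ in $B_1$. Let $0<t\le\rho\le1/16$ and $0<r\le3/4-4\rho$. If $M\ge\max\{\omega(2t,r+4\rho),\,t^\delta\}$, then*
$$\omega(t,r)\le\Big(\frac12+C\rho^{-C}t^{\varepsilon/p}\Big)M .$$

*Proof.* Fix $|h|\le t$. Put $v=u/M$ and $F=M^{1-p}(f+g)\mathbf 1_{B_{3/4}}$. By (8), (9) and translation invariance,
$$\mathcal E(v,\zeta)=\int F\zeta,\qquad\mathcal E(v_h,\zeta)=\int F_h\zeta,\qquad\|F\|_q\lesssim t^{-\delta(p-1)}\tag{11}$$
for test functions $\zeta$ vanishing outside $B_{r+\rho}$.

Let $\psi(x)=(|x|-r)_+/\rho$. For a level $k\ge1/2$, set
$$\varphi=(v_h-v-\psi-k)_+\quad\text{in }B_{r+3\rho}.$$
Since $|v_h-v|\le1$ in this ball, $0\le\varphi\le1$ and $\varphi$ vanishes outside $B_{r+\rho}$. Extend $\varphi$ by zero, and put
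$$E=\{\varphi>0\},\qquad\Phi=\varphi^p,\qquad S=\int(|F|+|F_h|)\,\Phi^{p-1},\qquad X=\big(\|\nabla\Phi\|_p^p+S\big)^{1/p}.$$

**Step 1: $E$ is thin.** If both $x$ and $x+h$ lie in $E$, then $v(x+2h)-v(x)>2k\ge1$. By the choice of $M$, this happens only on a null set. So $\Phi_h=0$ a.e. on $E$, and hence $\Phi\le|\Phi_h-\Phi|$ a.e. By (4),
$$\|\Phi\|_m\le t\,\|\nabla\Phi\|_m,\qquad m\in\{1,p\}.\tag{12}$$

**Step 2: test each equation.** Let $\bar v$ be the standard mollification of $v$ at radius $t$. By the choice of $M$, we have $|v-\bar v|\le1$ and $|\nabla\bar v|\le C/t$ in $B_{r+3\rho}$. Lemma 1 and (10)–(12) give
$$\int\Phi^pG_v^p\le2S+Ct^{-p}\|\Phi\|_p^p+C\|\nabla\Phi\|_p^p\le CX^p .$$
The same argument applies to $v_h$ and $\bar v_h$. Thus $G=1+G_v+G_{v_h}$ satisfies
$$\|\Phi G\|_p\le CX.\tag{13}$$

**Step 3: test the difference.** Take $\zeta=\varphi\,\Phi^{p-1}=\varphi^n$, where $n=p(p-1)+1$. By (11),
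$$\mathcal E(v_h,\zeta)-\mathcal E(v,\zeta)\le S .$$

For the local part, note that $\nabla\zeta=n\Phi^{p-1}\nabla\varphi$ and $|\nabla\Phi|^p=p^p\Phi^{p-1}|\nabla\varphi|^p$. On $E$ we have $\nabla v_h-\nabla v=\nabla\varphi+\nabla\psi$. So (3), $|\nabla\psi|\le1/\rho$ and $G\ge1$ give
$$\begin{aligned}(J(\nabla v_h)-J(\nabla v))\cdot\nabla\zeta&\ge n\Phi^{p-1}\big(2^{2-p}|\nabla\varphi+\nabla\psi|^p-2G^{p-1}|\nabla\psi|\big)\\&\ge c|\nabla\Phi|^p-C\rho^{-p}(\Phi G)^{p-1}.\end{aligned}$$

For the nonlocal part, by symmetry it suffices to consider pairs with $|x-y|<\rho$ and $\varphi(x)>\varphi(y)$. For these, $x\in E$ and
$$0<D\varphi\le Dv_h-Dv-D\psi,\qquad 0<D\zeta\le n\Phi(x)^{p-1}D\varphi .$$
If $Dv_h\ge Dv$, then $(J(Dv_h)-J(Dv))D\zeta\ge0$. Otherwise $D\varphi\le|D\psi|$. In both cases,
$$(J(Dv_h)-J(Dv))\,D\zeta\ge-n\Phi(x)^{p-1}\big(|Dv_h|^{p-1}+|Dv|^{p-1}\big)|D\psi| .$$
By Hölder's inequality in $y$ and the bound $G_\psi\le C/\rho$, the nonlocal part is at least $-C\rho^{-1}\int(\Phi G)^{p-1}$.

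Adding the two parts, and using Hölder's inequality on $E$ with (13), we obtain
$$X^p\lesssim\int(\Phi G)^{p-1}+S\lesssim X^{p-1}|E|^{1/p}+S.\tag{14}$$

Suppose $|E|>0$ and put $\ell=|E|^{1/N}$. By Hölder's inequality, (6), (11) and (12),
$$S\le2\|F\|_q\|\Phi\|_{pq'}^{p-1}|E|^{\frac1{pq'}}\lesssim t^{(1-\sigma-\delta)(p-1)}\,\ell^{-\sigma}X^{p-1}|E|^{1/p}.$$
The exponent of $t$ equals $\kappa-1+\sigma$. Inserting this in (14) and dividing by $X^{p-1}$ gives
$$\|\nabla\Phi\|_1\le X|E|^{1-1/p}\lesssim\big(1+t^{\kappa-1}(t/\ell)^\sigma\big)|E|.\tag{15}$$

**Step 4: raise the level.** By (5) and (12), $\|\Phi\|_1\le C\min\{t,\ell\}\|\nabla\Phi\|_1$. Also $\min\{t,\ell\}\le t(\ell/t)^\theta$ for every $\theta\in[0,1]$. Use $\theta=\varepsilon$ for the first term in (15), and $\theta=\sigma+\varepsilon$ for the second. Since $2\varepsilon\le\min\{1,\kappa\}$,
$$\int\varphi^p=\|\Phi\|_1\lesssim(t+t^\kappa)(\ell/t)^\varepsilon|E|\le2(t\ell)^\varepsilon|E| .$$

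Now let $k$ vary. The function $I(k)=\int\varphi$ is Lipschitz and nonincreasing, with $I'(k)=-|E|$ for a.e. $k$. By Hölder's inequality and the last estimate,
$$I(k)\le\Lambda|E|^{1+\beta},\qquad\text{where }\ \beta=\frac{\varepsilon}{Np},\quad\Lambda=C\rho^{-C}t^{\varepsilon/p}.$$
This is trivially true also when $|E|=0$. Hence $I(1/2)\le C\Lambda$ and, a.e. where $I>0$,
$$\big(I^{\frac\beta{1+\beta}}\big)'\le-\tfrac{\beta}{1+\beta}\,\Lambda^{-\frac1{1+\beta}} .$$
Integrating shows that $I(k)=0$ for $k=\frac12+C\Lambda$.

Since $\psi=0$ in $B_r$, we conclude that $u(x+h)-u(x)\le(\frac12+C\Lambda)M$ for a.e. $x\in B_r$. Averaging over small balls, this holds whenever $x\in B_r$ and $x+h$ are Lebesgue points. As $|h|\le t$ was arbitrary, the lemma follows. ∎

## 4. Proof of the Theorem

Solutions are locally bounded; the standard argument is given in Section 5. Rescale with $\lambda$ equal to the bracket in (2). (If it vanishes, there is nothing to prove.) Then (7) holds and $|u|\le1$ in $B_1$, and we must show that $[u]_{C^{0,\delta}(B_{1/2})}\le C$.

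For $j\ge16$, put
$$r_j=\frac12+4\sum_{i>j}i^{-2}\le\frac34,\qquad m_j=\max\{1,\,2^{j\delta}\omega(2^{-j},r_j)\}.$$
For $j\ge17$, apply Lemma 2 with
$$t=2^{-j},\qquad\rho=j^{-2},\qquad r=r_j,\qquad M=2^{-(j-1)\delta}m_{j-1}.$$
This is allowed because $t\le\rho$ and $r_j+4\rho=r_{j-1}$. Since $2^\delta\le2$, we get
$$m_j\le\big(1+Cj^C2^{-j\varepsilon/p}\big)\,m_{j-1}.$$
The product of these factors converges, and $m_{16}\le2^{17}$. Therefore $\omega(2^{-j},1/2)\le C2^{-j\delta}$ for all $j\ge16$.

Together with $|u|\le1$, this gives $|u(x)-u(y)|\le C|x-y|^\delta$ for all Lebesgue points $x,y\in B_{1/2}$. So $u$ has a representative with the required bound. ∎

## 5. Local boundedness

For completeness we include De Giorgi's argument. It uses only Section 2.

**Lemma 3.** *Weak solutions of (1) are locally bounded.*

*Proof.* Rescaling with a large $\lambda$, we may assume that (7) holds and $\int_{B_1}|u|^p\le\varepsilon_0$, where $\varepsilon_0\le1$ is chosen below. We show that $u\le1$ in $B_{1/2}$; the same then holds for $-u$. For $j\ge0$, put
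$$R_j=\tfrac12+2^{-j-2},\qquad k_j=1-2^{-j},\qquad Y_j=\int_{B_{R_j}}(u-k_j)_+^p\le\varepsilon_0 .$$

Fix $j$ and take $\rho=2^{-j-4}$, so that $R_j=R_{j+1}+2\rho$. Let $0\le\eta\le1$ be $\rho^{-1}$-Lipschitz, equal to $1$ in $B_{R_{j+1}}$, and zero outside $B_{R_{j+1}+\rho}$. Put
$$w=(u-k_{j+1})_+,\qquad W=\eta w,\qquad E=\{W>0\}.$$
Then $\|W\|_p^p\le Y_j$, and $|E|\lesssim Y_j$ by Chebyshev's inequality.

We have $\mathcal E(w,w\eta^p)\le\mathcal E(u,w\eta^p)$. Indeed, up to symmetry the integrands differ only at pairs with $u(x)>k_{j+1}\ge u(y)$, and there $Dw\le Du$ and $D(w\eta^p)\ge0$. Moreover, $\mathcal E(u,w\eta^p)\lesssim\|W\|_{q'}$ by (8) and (9).

Apply Lemma 1 with $v=w$, $\bar v=0$ and $\Phi=\eta$. Then use $W\le\mathbf 1_E+W^p$ and (6):
$$\|\nabla W\|_p^p\lesssim Y_j+\|W\|_{q'}\lesssim Y_j^{1-1/q}+Y_j^{1-\sigma}\|\nabla W\|_p^{p\sigma}.$$
Since $\sigma<1$, Young's inequality gives $\|\nabla W\|_p^p\lesssim Y_j^{1-1/q}$. By (5),
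$$Y_{j+1}\le\|W\|_p^p\le b^{\,j+1}Y_j^{1+\alpha},\qquad\alpha=\frac pN-\frac1q>0,$$
with $b>1$ independent of $j$ and $\varepsilon_0$.

Choose $\varepsilon_0^\alpha=b^{-1-1/\alpha}$. Induction gives $Y_j\le b^{-j/\alpha}\varepsilon_0\to0$, so $u\le1$ in $B_{1/2}$. ∎
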